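\documentclass[11pt]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\MM}{\mathcal M}
\newcommand{\BM}{\overline{\mathcal M}}
\newcommand{\PP}{\mathcal P}
\newcommand{\BPP}{\overline{\mathcal P}}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\newcommand{\NN}{\mathcal N}
\newcommand{\II}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbZ}{\mathbb Z}

\begin{document}

\title[]{Complete, rigid, and affine geometry of strata of differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

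\begin{abstract}
We show that Galois covers of a fixed curve, such as those of Kodaira, Atiyah and Parshin, never give a complete curve in a projectivized stratum of holomorphic $k$-differentials. The obstruction is a holomorphic connection built from the flat coordinate at a zero. We also show that the stratification of the abelian and quadratic Hodge bundles is rigid in every codimension: no multiple of a stratum moves as an effective cycle. Finally, for fixed genus and fixed $k$, all but finitely many strata are affine. Whether some complex stratum contains a complete curve remains open.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

We work over $\bbC$ and assume $g\geq 2$. Given nonzero integers $\mu=(m_1,\ldots,m_n)$ with sum $k(2g-2)$, the projectivized stratum $\PP_g^k(\mu)\subset \MM_{g,n}$ consists of the pointed curves for which $\sum m_ip_i$ is the divisor of a $k$-differential. We call $\mu$ holomorphic if every $m_i$ is positive.

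Chen \cite{ChenNonvarying} proved that the known nonvarying strata and all strata of infinite area are affine, and that for $k=1,2$ the collision of two zeros defines an extremal divisor in the closure of a stratum. Behind the first two results lies the question whether a stratum can contain a complete curve. It goes back to Harris \cite{Harris} for $\mu=(2g-2)$; see also \cite[Problem 6.2]{ChenYu}. We do not settle this question. What we prove is that the classical explicit source of complete curves in $\MM_g$ cannot answer it. That source consists of Galois covers of a fixed curve, branched at moving points that never meet (\cite{Kodaira, Atiyah, Parshin}).

\begin{theorem}
\label{thm:complete}
Let $B$ be a smooth complete connected curve with a nonconstant map to $\PP_g^k(\mu)$, given by a family $f\colon X\to B$ with marked sections $Z_1,\ldots,Z_n$.
\begin{enumerate}
\item Let $\pi\colon X\to C$ be a morphism to a smooth complete curve which is nonconstant on the fibers $X_b$. Then for each $i$, the ramification index of $\pi|_{X_b}$ at $Z_i\cap X_b$ is a nonconstant function of $b$.
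\item Suppose that $\mu$ is holomorphic, and let $G$ be a finite group of automorphisms of $X$ over $B$. Then $G$ preserves $\sum m_iZ_i$, and the curves $X_b/G$ have genus at least three and vary in moduli.
\end{enumerate}
In particular, no complete curve in a holomorphic stratum parameterizes Galois covers of a fixed curve.
\end{theorem}

Part (2) assumes no relation between the zeros of the differential and the ramification points of the cover.

Next we consider strata as cycles. Let $\BPP_g^k$ be the projectivized $k$-th Hodge bundle over $\BM_g$, and for holomorphic $\mu$ let $\PP_g^k\{\mu\}\subset\BPP_g^k$ be the stratum with unlabeled zeros. We call a subvariety $Y$ of a projective variety \emph{rigid} if, for every $c\geq 1$, the cycle $c[Y]$ is an isolated point of the Chow variety. For stacks this refers to the coarse space.

\begin{theorem}
\label{thm:rigid}
Let $k=1$ or $2$ and let $\mu$ be holomorphic. Then the closure of each connected component of $\PP_g^k\{\mu\}$ is rigid in $\BPP_g^k$.
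\end{theorem}

The corresponding statement in \cite{ChenNonvarying} compares two adjacent strata. Theorem~\ref{thm:rigid} places each stratum in the whole Hodge bundle, where for instance the minimal stratum of abelian differentials has codimension $2g-3$. In higher codimension we obtain rigidity only, and make no claim about extremal rays.

Finally we record that most strata of finite area are affine as well.

\begin{theorem}
\label{thm:affine}
Suppose that $m_i>-k$ for all $i$ and that
$$\sum_{i=1}^n\frac{m_i^2}{k(m_i+k)}>4g-4.$$
Then $\PP_g^k(\mu)$ is affine. In particular, for fixed $g$ and $k$ all but finitely many strata are affine, and so is every stratum of quadratic differentials with more than $5g-5$ simple poles.
\end{theorem}

The homology theorem for Stein spaces \cite{Narasimhan} gives the following consequence.

\begin{corollary}
For fixed $g$ and $k$, and for all but finitely many $\mu$, the coarse space of $\PP_g^k(\mu)$ has no integral homology in degree greater than its complex dimension.
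\end{corollary}

\subsection*{Strategies of the proofs}
A projectivized differential determines a local coordinate at each zero, up to scale. For Theorem~\ref{thm:complete} we expand the pullback of a coordinate on $C$ in this coordinate. One Laurent coefficient transforms like a connection on a line bundle of positive degree, which contradicts the residue theorem. For Theorem~\ref{thm:rigid} we specialize a moving multiple of a stratum to a multisection of a normal bundle, and restrict it to a Teichm\"uller curve, where the bundle is negative. For Theorem~\ref{thm:affine} we exhibit an ample class that vanishes on the stratum.

\subsection*{Related works}
Complete curves are known not to exist in unprojectivized strata (\cite{Gendron, ChenComplete}) or in projectivized strata of infinite area (\cite{ChenAffine, ChenNonvarying}; see also \cite{ChenTahar}). For holomorphic abelian differentials, Mullane \cite{Mullane} excluded them when $\sum m_i(m_i+2)/(m_i+1)\leq 12$, which covers $g\leq 5$. Theorem~\ref{thm:complete} holds in every genus but concerns special families. Its obstruction is modeled on the one along the diagonal of $C\times C$ that Keel \cite[Section 3]{Keel} used to show that the relative dualizing sheaf is not semiample in characteristic zero. The use of Teichm\"uller curves as negative test curves for collision divisors is due to Gheorghita \cite{Gheorghita} and Chen \cite{ChenNonvarying}. The proof of Theorem~\ref{thm:affine} applies the method of \cite[Section 4]{ChenNonvarying} to a different nef class.

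\section{Divisor classes and flat coordinates}
\label{sec:prelim}

Let $\eta$ denote the line bundle spanned by the $k$-differential, as well as its class. Let $\lambda$ be the Hodge class, $\psi_i$ the cotangent line classes, and $\kappa=f_*(c_1(\omega_f)^2)$ for the universal curve $f$. By \cite[Proposition 2.1]{ChenTauto}, the rational Picard group of $\PP_g^k(\mu)$ has the relations
\begin{equation}
\label{eq:relations}
\eta=(m_i+k)\psi_i,\qquad 12\lambda=\kappa,\qquad k\Big(\kappa+\sum_{i=1}^n\psi_i\Big)=(2g-2+n)\eta.
\end{equation}
On $\BM_{g,n}$ the classes $\lambda$ and $\psi_i$ are nef, and $\kappa+\sum\psi_i$ is ample (\cite{Cornalba}).

We will need the positivity of $\eta$ also for certain nodal families.

\begin{proposition}
\label{prop:positive}
Let $f\colon X\to B$ be a family of stable pointed curves over a smooth complete connected curve, with sections $Z_i$ and nonconstant moduli map. Suppose that
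$$\omega_f^{\otimes k}\cong f^*\eta\otimes\OO_X\Big(\sum m_iZ_i\Big)$$
for a line bundle $\eta$ on $B$. Then $\deg\eta>0$, and $m_i>-k$ and $\deg\psi_i>0$ for all $i$.
\end{proposition}

\begin{proof}
The sections are disjoint and $Z_i^2=-\deg\psi_i$. Restricting the isomorphism to $Z_i$ gives $\deg\eta=(m_i+k)\deg\psi_i$. The class $A=c_1(\omega_f)+\sum Z_i$ has degree zero on each $Z_i$, and $kA=f^*\eta+\sum(m_i+k)Z_i$. Hence $kA^2=(2g-2+n)\deg\eta$. On the other hand $A^2=\deg(\kappa+\sum\psi_i)>0$ by ampleness. Thus $\deg\eta>0$, and the remaining claims follow from $\deg\psi_i\geq0$.
\end{proof}

The next lemma is the standard normal form of a $k$-differential, with parameters.

\begin{lemma}
\label{lem:coordinate}
Let $\omega$ be a holomorphic family of $k$-differentials with constant order $m>-k$ along a section $Z$. Locally on the base there is a holomorphic fiber coordinate $z$, vanishing on $Z$, such that $\omega=c(b)z^m(dz)^k$ for a unit $c$ on the base. Any two such coordinates differ by multiplication by a unit on the base.
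\end{lemma}

\begin{proof}
Put $\theta=(m+k)/k>0$. In an arbitrary fiber coordinate $u$ centered at $Z$, write $\omega=u^mv^k(du)^k$, where $v=\sum_{j\geq0}v_j(b)u^j$ is a unit. Set
$$z=u\Big(\sum_{j\geq0}\frac{\theta\, v_j(b)}{\theta+j}\,u^j\Big)^{1/\theta}.$$
For suitable branches we have $z^{\theta-1}dz=u^{\theta-1}v\,du$ along the fibers, and the $k$-th power of this identity is the required form.

Let $z\varphi(b,z)$ be a second such coordinate, and write $\varphi^\theta=\sum_{j\geq 0}\varphi_j(b)z^j$. The $z$-derivative of $z^\theta\varphi^\theta$ is a multiple of $z^{\theta-1}$ by a function of $b$. Hence $(\theta+j)\varphi_j=0$ for $j\geq1$, so $\varphi$ depends only on $b$.
\end{proof}

We call $z$ a \emph{flat coordinate}. This notion is unchanged when $\omega$ is multiplied by a unit on the base, so it makes sense for families in a projectivized stratum.

\section{Complete curves and branched covers}
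\label{sec:complete}

In this section we prove Theorem~\ref{thm:complete}. By Proposition~\ref{prop:positive} we have $m_i>-k$ and $Z_i^2=-\deg\psi_i<0$ for all $i$.

\subsection{Constant ramification at a marked point}

\begin{proof}[Proof of Theorem~\ref{thm:complete} (1)]
Suppose that the ramification index along $Z_i$ equals $e\geq1$ for all $b$. Let $y\colon B\to C$ be the restriction of $\pi$ to $Z_i\cong B$. Take a local coordinate $x$ on $C$ and, over a small open subset of $B$ that $y$ maps into its domain, a flat coordinate $z$ along $Z_i$. Near $Z_i$ define
$$t=x\circ\pi-x\circ y\circ f.$$
By assumption $t$ is the product of $z^e$ and a unit. Its leading coefficient defines an isomorphism between $y^*K_C$ and the $e$-th power of the cotangent line along $Z_i$. Therefore
\begin{equation}
\label{eq:degree}
\deg y^*K_C=e\deg\psi_i>0.
\end{equation}
In particular $y$ is nonconstant.

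Let $r(b)$ be the coefficient of $z^0$ in the Laurent expansion of $1/t$. Since $t/z^e$ is a unit, $r$ is holomorphic. Rescaling $z$ does not change this coefficient, so by Lemma~\ref{lem:coordinate} the function $r$ depends only on the choice of $x$.

Let $\tilde x=\phi(x)$ be another coordinate on $C$, with associated functions $\tilde t$ and $\tilde r$. With the derivatives of $\phi$ evaluated at $x(y(b))$, we have
$$\tilde t=\phi' t+\tfrac12\phi''t^2+O(t^3),\qquad
\frac1{\tilde t}=\frac1{\phi' t}-\frac{\phi''}{2\phi'^2}+O(t).$$
The term $O(t)$ vanishes at $z=0$, so $\tilde r=r/\phi'-\phi''/(2\phi'^2)$. Consequently the local holomorphic one-forms $\beta=2r\,y^*dx$ and $\tilde\beta=2\tilde r\,y^*d\tilde x$ on $B$ satisfy
\begin{equation}
\label{eq:connection}
\tilde\beta=\beta-y^*d\log\phi'.
\end{equation}

Choose a nonzero meromorphic one-form on $C$, and write it locally as $h\,dx=\tilde h\,d\tilde x$, so that $h=\tilde h\phi'$. By \eqref{eq:connection},
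$$y^*d\log h-\beta=y^*d\log\tilde h-\tilde\beta.$$
These expressions thus define a global meromorphic one-form on $B$. Since $\beta$ is holomorphic, its residues add up to $\deg y^*K_C$. The residue theorem now contradicts \eqref{eq:degree}.
\end{proof}

\subsection{Galois covers}

\begin{proof}[Proof of Theorem~\ref{thm:complete} (2)]
Let $D=\sum m_iZ_i$, which is effective, and let $\sigma\in G$. The line bundle $\OO_X(D)\cong\omega_f^{\otimes k}\otimes f^*\eta^{-1}$ is preserved by $\sigma$, so $\sigma^*D$ is linearly equivalent to $D$. Write $D-\sigma^*D=A-A'$, where $A$ and $A'$ are effective with no common component. Then $A^2=A\cdot A'\geq0$. But $A$ is supported on the disjoint negative curves $Z_i$, so $A=0$. Then $A'$ is effective and linearly trivial, hence zero. This proves that $G$ preserves $D$.

It follows that $G$ permutes the sections $Z_i$. As they are disjoint, an element of $G$ that fixes one point of $Z_i$ fixes $Z_i$ pointwise. The ramification index of $X_b\to X_b/G$ at $Z_i\cap X_b$ is the order of the stabilizer, and is therefore independent of $b$.

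The action of $G$ can be linearized locally over $B$. Hence $Y=X/G\to B$ is a smooth family, and the branch divisor of $X\to Y$ is \'etale over $B$. Let $q$ be the genus of the fibers of $Y$. We claim that if $q\leq2$, or if the moduli of these fibers are constant, then $Y$ becomes a product $B\times C$ after a finite base change.

If $q=0$, there are at least three branch points since $g\geq2$. After a base change they give three disjoint sections, which trivialize $Y$. If $q=1$ or $2$, the moduli are constant because the $j$-line and the coarse space of $\MM_2$ are affine. Finally, for $q\geq1$ a family with constant moduli and a section (here the image of $Z_1$) is trivialized by adding a level three structure. This proves the claim.

In these cases the composition $X\to Y\cong B\times C\to C$ has constant ramification index along $Z_1$, contrary to part (1). Thus $q\geq3$ and the quotients vary in moduli.

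For the last assertion of the theorem, suppose that every $X_b$ is a Galois cover of one curve $C$. After a finite base change, all automorphisms of the geometric generic fiber extend to $X$, and they are all the automorphisms of $X_b$ for general $b$. There are finitely many subgroups, so one subgroup $G$ satisfies $X_b/G\cong C$ for infinitely many $b$. The quotients by $G$ then have constant moduli, which we have just excluded.
\end{proof}

\begin{remark}
The argument stops short of the general problem at two places. If the ramification index jumps, then $r$ acquires poles, whose residues can account for the degree in \eqref{eq:degree}. If $\mu$ has negative entries, then $D$ is not effective and our proof of its invariance does not apply. For this reason we do not exclude arbitrary towers of covers, nor families without a map to a fixed curve.
\end{remark}

\section{Rigid stratification of the Hodge bundle}
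\label{sec:rigid}

In this section we prove Theorem~\ref{thm:rigid}. Throughout, $\mu$ is holomorphic.

\subsection{A normal bundle}

Let $\UU\subset\BPP_g^k$ be the open locus where the differential, as a section of the $k$-th power of the dualizing sheaf, is nonzero at every node. Such a differential vanishes identically on no component, and its zeros are smooth points. Taking the divisor gives a morphism
$$s\colon\UU\to\cS,$$
where $\cS\to\BM_g$ is the relative symmetric product of degree $k(2g-2)$ of the smooth locus of the universal curve.

The divisors of type exactly $\mu$ form a smooth locally closed substack $\cS_\mu\subset\cS$, which is smooth over $\BM_g$. Put $\UU\{\mu\}=s^{-1}(\cS_\mu)$, and let $\NN$ be the normal bundle of $\cS_\mu$ in $\cS$.

\begin{lemma}
\label{lem:negative}
Let $\Gamma$ be a smooth complete connected curve with a nonconstant map to $\UU\{\mu\}$. Then the pullback of $\NN$ to $\Gamma$ has no nonzero section.
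\end{lemma}

\begin{proof}
After a finite base change we may label the zeros. The relative tangent space of $\cS$ at $\sum m_ip_i$ is $\bigoplus_i\OO(m_ip_i)/\OO$, and that of $\cS_\mu$ is the subspace $\bigoplus_i\OO(p_i)/\OO$. So the fiber of $\NN$ is $\bigoplus_i\OO(m_ip_i)/\OO(p_i)$. The order of the pole filters $\NN|_\Gamma$ by subbundles whose successive quotients are line bundles of degree
$$-j\deg\psi_i,\qquad 1\leq i\leq n,\quad 2\leq j\leq m_i.$$
A differential in $\UU$ is determined up to scale by its divisor, so the induced map $\Gamma\to\BM_{g,n}$ is nonconstant. By Proposition~\ref{prop:positive} all these degrees are negative.
\end{proof}

\subsection{A rigidity criterion}

\begin{proposition}
\label{prop:rigid}
Let $k\geq1$, let $P$ be a connected component of $\PP_g^k\{\mu\}$, and let $\overline P$ be its closure in $\BPP_g^k$. If the union of the complete curves contained in $P^\circ=\overline P\cap\UU\{\mu\}$ is Zariski dense in $\overline P$, then $\overline P$ is rigid.
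\end{proposition}

\begin{proof}
Since strata are smooth, $P$ is an irreducible component of $\PP_g^k\{\mu\}$. Put $d=\dim P$, and suppose that $c[\overline P]$ is not isolated in the Chow variety. Then there is a nonconstant family of effective cycles over a smooth pointed curve $(T,0)$ with special fiber $c[\overline P]$. Its support has an irreducible component $W_1$ of dimension $d+1$ which dominates $T$ and is different from $T\times\overline P$. The fiber of $W_1$ over $0$ is $\overline P$ as a set. After shrinking $T$, choose a regular function $t$ on $T$ that vanishes only at $0$.

Choose a normal variety $W$ with a finite surjection to $W_1$, such that the map to the coarse space lifts to the stack $\BPP_g^k$. Let $E_1,\ldots,E_\ell$ be the components of $\{t=0\}\subset W$. Each has dimension $d$ and is finite over $\overline P$, so each surjects onto $\overline P$.

Let $\cS^\circ\subset\cS$ be an open substack that contains $\cS_\mu$ as a closed substack, with ideal sheaf $\II$. Let $W^\circ\subset W$ be the preimage of $s^{-1}(\cS^\circ)$, and put $E_j^\circ=E_j\cap W^\circ$. The generic point of $E_j^\circ$ maps to $\cS_\mu$, hence so does all of $E_j^\circ$. Thus $E_j^\circ$ is the full preimage of $P^\circ$ in $E_j$, and $E_j^\circ\to P^\circ$ is finite and surjective.

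The ideal $J=\II\cdot\OO_{W^\circ}$ is nonzero. Otherwise the closure of the image of $W$ in $\BPP_g^k$ would be an irreducible variety that contains $P$ and whose general point is a differential of type $\mu$ on a smooth curve. It would then equal $\overline P$, against the choice of $W_1$. We can therefore define the positive rational number
$$\nu=\min_j\frac{\ord_{E_j}J}{\ord_{E_j}t}.$$
Replacing $W$ by its normalization in the field obtained by adjoining an $N$-th root of $t$, and $t$ by this root, preserves the properties above and multiplies $\nu$ by $N$. So we may assume that $\nu$ is an integer. Let $E=E_j^\circ$ for an index $j$ attaining the minimum.

For a local section $a$ of $\II$, the function $a/t^\nu$ on $W^\circ$ has no pole along any prime divisor, so it is regular by normality. The map $a\mapsto(a/t^\nu)|_E$ is $\OO_{\cS}$-linear, and it kills $\II^2$ because $\nu>0$. It is not identically zero, by the choice of $E$. Hence it defines a nonzero section $\xi$ of the pullback of $\NN=(\II/\II^2)^\vee$ to $E$.

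The zero locus of $\xi$ has dimension less than $d$. By assumption some complete irreducible curve in $P^\circ$ is not contained in the image of this locus. Since $E\to P^\circ$ is finite and surjective, that curve is the image of a complete irreducible curve in $E$. The pullback of $\xi$ to the normalization of the latter is nonzero, which contradicts Lemma~\ref{lem:negative}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
We use two standard facts for $k=1,2$. First, differentials with rational period coordinates generate Teichm\"uller curves, so these curves are dense in $P$. Second, the limit at a cusp of a Teichm\"uller curve is obtained from a cylinder decomposition by replacing each cylinder with two half-infinite cylinders joined at a node (\cite{Masur}; see also \cite[Section 3]{ChenMoeller1} and \cite[Section 4]{ChenMoeller2}).

Such a limit has zeros of type $\mu$ at smooth points and a pole of order $k$ on both branches of every node. Every component contains a zero, so the dualizing sheaf is ample and the curve is stable without its marked points. The limit therefore lies in $\UU\{\mu\}$. Hence the closures of the Teichm\"uller curves in $P$ are complete curves in $P^\circ$, and Proposition~\ref{prop:rigid} applies.
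\end{proof}

\section{Affine strata of finite area}
\label{sec:affine}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
Put $\theta_i=(m_i+k)/k>0$ and $N=2g-2+n=\sum\theta_i$. The relations \eqref{eq:relations} give $12k\lambda=\rho\,\eta$, where
$$\rho=\sum_{i=1}^n\Big(\theta_i-\frac1{\theta_i}\Big)
=\sum_{i=1}^n\Big(2(\theta_i-1)-\frac{(\theta_i-1)^2}{\theta_i}\Big)
=4g-4-\sum_{i=1}^n\frac{m_i^2}{k(m_i+k)}.$$
By hypothesis $\rho<0$. Hence the class
$$12N\lambda-\rho\Big(\kappa+\sum_{i=1}^n\psi_i\Big)$$
is ample on $\BM_{g,n}$, and by \eqref{eq:relations} it vanishes on $\PP_g^k(\mu)$. We conclude as in \cite[Proposition 2.2]{ChenNonvarying}, making the effectivity explicit.

On a family of smooth curves in the stratum, the relation is realized by canonical isomorphisms (Mumford's isomorphism and the Deligne pairing). They give a nowhere vanishing section of a multiple of this class. To control its behavior at the boundary, we first add a suitable combination of the $\psi_i$. Write $\kappa_1=\kappa+\sum\psi_i$, and consider the two canonical trivializations
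$$\sigma\ \text{ of }\ \kappa_1-\sum\theta_i^2\psi_i,
\qquad
\tau_{ij}\ \text{ of }\ \theta_i\psi_i-\theta_j\psi_j.$$
Together with Mumford's relation $12\lambda=\kappa_1-\sum\psi_i+\delta$, they generate the relation above. Thus some ample line bundle $H$ on the coarse space of $\BM_{g,n}$ restricts trivially to $\PP_g^k(\mu)$.

We now use the criterion of \cite[Proposition 2.2 and Section 4.4]{ChenNonvarying} in the form applied there: a stratum on which a tautological divisor class that is ample on $\BM_{g,n}$ vanishes is affine. This proves the first assertion.

Every nonzero integer $m>-k$ satisfies $m^2/(k(m+k))\geq 1/(k(k+1))$. So the hypothesis holds once $n>(4g-4)k(k+1)$. For smaller $n$ there are only finitely many signatures with all $m_i>-k$, and the strata with some $m_i\leq-k$ are affine by \cite[Theorem 1.2]{ChenNonvarying}.

Finally, let $k=2$ and consider a stratum of finite area with $p$ simple poles. Each pole contributes $1/2$ to the sum, and a zero of order $m$ contributes $m^2/(2(m+2))\geq m/6$. The orders of the zeros add up to $4g-4+p$. The sum is therefore at least $p/2+(4g-4+p)/6$, which exceeds $4g-4$ exactly when $p>5g-5$.
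\end{proof}

\begin{remark}
Theorem~\ref{thm:affine} and its corollary rely on the quoted criterion of \cite{ChenNonvarying}, which we have not reproved. In particular, we have not checked that the trivializing section vanishes along the whole boundary. Without the criterion, the triviality of an ample bundle shows that these strata are quasi-affine, and hence contain no complete curves. Theorems~\ref{thm:complete} and~\ref{thm:rigid} do not use it.
\end{remark}

\end{document}
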